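\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\curl}{\nabla\times}
\newcommand{\pf}{\noindent{\em Proof: }}
\providecommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Rolle's Theorem and Hydrodynamics}

\vspace{0.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Ghrist that every
real-analytic steady Euler flow on $S^3$ has a closed flowline. Such a
flow either is a rescaled Reeb flow, to which Hofer's theorem applies,
or has a nonconstant analytic integral. Earlier treatments of the second
case use the structure theory of analytic sets to foliate the manifold
by tori, and then build a torus bundle. We replace all of this by
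Rolle's theorem and the identity theorem for power series in one
variable. The argument also says where a closed flowline is to be found.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the hydrodynamical
Seifert Conjecture. A nonsingular vector field on $S^3$ need not have a
closed orbit, even if it is real-analytic \cite{Ku,KK}. Etnyre and
Ghrist \cite{EG1} showed that steady perfect fluids behave differently.
They identified rotational Beltrami fields with rescaled Reeb fields,
and went on to prove the following.

\medskip
{\em {\bf Theorem} A $C^\omega$ steady Euler flow on a Riemannian $S^3$
has a closed flowline.}
\medskip

For Reeb fields they quote a theorem of Hofer \cite{Ho}. The main work
in their proof concerns fields with a nonconstant analytic integral $F$.
They decompose the sphere by Arnold's structure theorem, give the
critical levels of $F$ a Whitney stratification, and examine the ways in
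which the strata can branch. If there is no closed orbit, the pieces fit
together into a torus bundle over the circle, which $S^3$ is not.

Later proofs keep this plan, and extend the conclusion to closed
oriented three-manifolds other than torus bundles. Rechtman
\cite[Lemma 4.2]{Re} also uses Whitney stratifications. The shortest
version known to us, that of Cieliebak and Volkov
\cite[Lemma 2.1, Remark 2.2]{CV}, obtains a foliation by tori from the
Bruhat--Whitney theory of analytic sets, and then a bundle from a closed
transversal. Torres de Lizaur \cite{TdL} uses \L ojasiewicz's
stratification, Weierstrass preparation and Ehresmann's theorem. A
recent preprint \cite{WE} announces the extension to smooth Euler
fields; we do not use it, and have not examined its proof.

Our proof needs no theory of analytic sets, no invariant tori and no
bundle. Let $Z$ be the set of critical points of $F$ near which the
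critical set fails to be a surface. There are two steps.
\begin{enumerate}
\item $Z$ is nonempty, by Rolle's theorem.
\item The orbit of a point of $Z$ where $F$ is flattest is closed.
Otherwise it would cross a small transverse disc infinitely often, along
a single analytic arc, and the identity theorem on that arc would make
the critical set a surface there.
\end{enumerate}

Both steps have antecedents. The obstruction in the first is a familiar
one in the study of critical sets ({\em cf.}\ \cite{NP,GP}). The order
of vanishing $k$, a derivative of order $k-1$, and the local form $y^ku$
used in the second all appear in \cite[Lemma 2.1]{CV}; see also
\cite{TdL}. There $k$ is the {\em least} order on a level set, whose
shape is supplied by the structure theory. Taking instead the
{\em greatest} order on $Z$, and following one orbit, is what makes that
theory unnecessary. The division into integrable and Reeb fields is due
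to Etnyre and Ghrist \cite{EG1,EG2}, and is reproved here.

Hofer's theorem is the only result beyond textbook material that we
assume, and we use it for Reeb fields alone, as \cite{EG1} does. Some
such input is unavoidable, since Hofer's theorem for analytic contact
forms is a special case of the Theorem (Remark~\ref{rem_Hofer}).

After fixing definitions, we verify the Beltrami--Reeb correspondence in
\S\ref{sec_Bel} and prove the Theorem in \S\ref{sec_Seifert}. In
\S\ref{sec_Other} we note where the topology of the sphere enters.

\subsection{Steady fluids}

Let $M$ be a three-manifold with a Riemannian metric $g$ and a volume
form $\mu$, not necessarily that of $g$. We write $\iota_X$ for
contraction with a vector field $X$. The {\em curl} of $X$ is defined by
$\iota_{\curl X}\mu=d\iota_Xg$.

\begin{dfn}{\em
The field $X$ is a {\em steady Euler field} if, for some function $P$,
\begin{equation}\label{eq_Euler}
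 \iota_Xd\iota_Xg=dP, \qquad d\iota_X\mu=0 .
\end{equation}
The first equation is the dual form of $-X\times(\curl X)=\nabla P$.
A nonsingular field $X$ is {\em rotational Beltrami} if $\curl X=fX$ for
a nowhere zero function $f$. An {\em integral} of $X$ is a function $F$
with $dF(X)=0$.
}\end{dfn}

As in \cite{EG1,EG2,TdL}, a $C^\omega$ Euler flow is one for which the
data $X,g,\mu$ are real-analytic; then so is $P$. A zero of $X$ counts
as a (constant) closed flowline, so only nonsingular fields are at
issue.

Contracting the zero 4-form $\beta\wedge\mu$ with $X$ gives, for every
1-form $\beta$,
\begin{equation}\label{eq_Wedge}
 \beta\wedge\iota_X\mu=\beta(X)\,\mu .
\end{equation}

\subsection{Contact forms}

\begin{dfn}{\em
A 1-form $\alpha$ on $M$ is a {\em contact form} if
$\alpha\wedge d\alpha$ is nowhere zero. A field $X$ is {\em Reeb-like}
for $\alpha$ if $\iota_Xd\alpha=0$ and $\alpha(X)>0$. It is the
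{\em Reeb field} if moreover $\alpha(X)=1$.
}\end{dfn}

The nonzero rescalings of the Reeb field on a connected manifold are
thus the Reeb-like fields of $\alpha$ and of $-\alpha$. They all have
the same flowlines.

\section{Beltrami flows as Reeb flows}\label{sec_Bel}

For completeness we prove the correspondence, by the now standard
computation without frames.

\begin{thm}[Etnyre--Ghrist \cite{EG1}]\label{thm_Corr}
A rotational Beltrami field is Reeb-like for some contact form.
Conversely, a Reeb-like field $X$ satisfies $\curl X=X$ and
$d\iota_X\mu=0$ for some metric $g$ and volume form $\mu$.
\end{thm}
\pf
Let $X$ be rotational Beltrami and put $\alpha=\iota_Xg$. Then
$\alpha(X)>0$ and $d\alpha=f\iota_X\mu$. Hence $\iota_Xd\alpha=0$, and
$\alpha\wedge d\alpha=f\alpha(X)\mu$ is nowhere zero, by
(\ref{eq_Wedge}).

Conversely, let $X$ be Reeb-like for $\alpha$. Put $s=\alpha(X)$ and let
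$\pi v=v-\alpha(v)X/s$ be the projection onto $\ker\alpha$ along $X$.
With $g_0$ any metric, set
\begin{equation}\label{eq_Metric}
 g(v,w)=\frac{\alpha(v)\alpha(w)}{s}+g_0(\pi v,\pi w),
 \qquad \mu=\frac{\alpha\wedge d\alpha}{s}.
\end{equation}
Then $\iota_Xg=\alpha$ and $\iota_X\mu=d\alpha$, which gives both
equations.
\qed

\section{Closed flowlines on $S^3$}\label{sec_Seifert}

Reeb fields are covered by the following result.

\begin{thm}[Hofer \cite{Ho}]\label{thm_Hofer}
The Reeb field of any smooth contact form on $S^3$ has a closed orbit.
\end{thm}

Integrable fields are covered by the next one. Its statement is known
\cite{EG1,EG2}; its proof is the point of this note.

\begin{prop}\label{prop_Integral}
A smooth nonsingular vector field $X$ on $S^3$ with a nonconstant
real-analytic integral $F$ has a closed orbit.
\end{prop}
\pf
Let $C=\{dF=0\}$, and let $Z$ be the set of points of $C$ having no
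neighbourhood in which $C$ is a smooth embedded surface without
boundary. Then $Z$ is closed in $C$, hence compact. The flow $\phi_t$ of
$X$ consists of diffeomorphisms preserving $F$, so it preserves $C$ and
$Z$.

\medskip
{\bf Step 1: $Z$ is nonempty.}
Otherwise $C$, which contains a maximum point of $F$, is a nonempty
finite disjoint union of closed connected surfaces. By the
Jordan--Brouwer theorem, the complement of each such surface has two
components, its {\em sides}, and the surface is the boundary of each.
Among these finitely many sides choose one, $U$, that is minimal under
inclusion.

The function $F$ is constant on the connected surface
$\partial U\subset C$. So, as in Rolle's theorem, $F|_{\overline U}$
attains its maximum or its minimum at a point of $U$. That point lies on
a component $S$ of $C$, and $S\subset U$ because $S$ misses
$\partial U$. The connected set $S^3\setminus U$ lies in one side of
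$S$. The other side of $S$ is then contained in $U\setminus S$,
contradicting minimality.

\medskip
{\bf Step 2: the flattest points of $Z$ lie on closed orbits.}
For $p\in S^3$, let $m(p)$ be the least $j\geq1$ such that some partial
derivative of $F$ of order $j$ is nonzero at $p$. This number is finite,
since $F$ is analytic and nonconstant. It is the same in all smooth
coordinates, so it is constant along orbits. The sets $\{m\leq j\}$ are
open and cover $S^3$, so $m$ is bounded. Put
\[
 k=\max_Z m\geq 2, \qquad K=Z\cap\{m\geq k\}.
\]
The set $K$ is nonempty, compact and invariant, and $m=k$ on $K$.

Suppose that the orbit of some $q\in K$ is not closed. Let $p\in K$ be
the limit of a subsequence of $\phi_1(q),\phi_2(q),\dots$. Take a small
analytic disc $D$ through $p$ transverse to $X$, and use the flow to
identify a neighbourhood of $p$ with $D\times(-\epsilon,\epsilon)$,
where $\epsilon<1/2$. Sliding the subsequence along the flow into $D$
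gives points $q_i\in K\cap D$ tending to $p$. They are distinct, since
they occur at distinct times on an orbit that is not closed. In this
flowbox $F$ does not depend on the last coordinate, so both $C$ and $m$
can be read off from the analytic function $h=F|_D$.

In analytic coordinates on $D$, choose a partial derivative $y$ of $h$
of order $k-1$ with $dy\neq0$ at $p$. Since $1\leq k-1<k$, the function
$y$ vanishes at $p$ and at every $q_i$. Complete it to analytic
coordinates $(x,y)$ centred at $p$. For large $i$ we have $q_i=(x_i,0)$,
with distinct $x_i\to0$. Expand
\[
 h(x,y)=\sum_{j\geq0}a_j(x)\,y^j .
\]
Because $m(q_i)=k$, the functions $a_0',a_1,\dots,a_{k-1}$ vanish at
every $x_i$. By the identity theorem they vanish identically. Thus
$h=h(p)+y^ku$ with $u$ analytic, and $u(p)\neq0$ because $m(p)=k$.
Therefore
\[
 dh=y^{k-1}\,(ku\,dy+y\,du),
\]
and the form in parentheses is nonzero near $p$. So near $p$ the set $C$
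is the surface $\{y=0\}\times(-\epsilon,\epsilon)$, contradicting
$p\in Z$. Hence every orbit in $K$ is closed.
\qed

\begin{thm}[Etnyre--Ghrist \cite{EG1}]\label{thm_Main}
A $C^\omega$ steady Euler flow on a Riemannian $S^3$ has a closed
flowline.
\end{thm}
\pf
Let $X$ be the velocity field, which we may assume nonsingular.

{\bf Case I:} $X$ has a nonconstant analytic integral. Then
Proposition~\ref{prop_Integral} applies.

{\bf Case II:} every analytic integral of $X$ is constant. Put
$\alpha=\iota_Xg$. By (\ref{eq_Euler}), $dP(X)=d\alpha(X,X)=0$, so $P$
is constant and $\iota_Xd\alpha=0$. At each point the 2-forms
annihilated by $X$ are the multiples of $\iota_X\mu$. Hence
$d\alpha=f\iota_X\mu$ for an analytic function $f$. By (\ref{eq_Euler})
and (\ref{eq_Wedge}),
\[
 0=d(f\iota_X\mu)=df\wedge\iota_X\mu=df(X)\,\mu ,
\]
so $f$ is constant too. If $f$ were zero, $\alpha$ would be closed, hence
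exact, and would vanish at a maximum of its primitive, whereas
$\alpha(X)>0$. So $X$ is rotational Beltrami. It is Reeb-like by
Theorem~\ref{thm_Corr}, and has a closed orbit by
Theorem~\ref{thm_Hofer}.
\qed

\begin{rem}{\em
The proof works for smooth $X$, $g$ and $\mu$, provided that $P$ is
analytic and that, when $P$ is constant, $f$ is analytic or nowhere
zero. In particular it covers $C^\infty$ rotational Beltrami flows, as
does \cite{EG1}.
}\end{rem}

\begin{rem}\label{rem_Hofer}{\em
Let $X$ be the Reeb field of an analytic contact form on $S^3$, and take
$g_0$ to be the round metric in (\ref{eq_Metric}). Then $X,g,\mu$ are
analytic and satisfy (\ref{eq_Euler}) with $P=0$. Any proof of
Theorem~\ref{thm_Main} therefore proves Theorem~\ref{thm_Hofer} for
analytic forms. We do not simplify Hofer's theorem.
}\end{rem}

\begin{ex}{\em
On the unit sphere in $\mathbb{C}^2$, the flow
$(e^{it}z_1,e^{i\sqrt2\,t}z_2)$ has the integral
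$F=(|z_1|^2-\frac12)^4$. The critical set consists of a torus, on which
$m=4$ and no orbit closes, and the two circles $z_1z_2=0$, on which
$m=2$. Here $K=Z$ is the pair of circles. This shows why $m$ is
maximised over $Z$ and not over $C$.
}\end{ex}

\section{Flows on other three-manifolds}\label{sec_Other}

Step 2 is valid on every closed connected analytic three-manifold $M$.
Step 1 requires only that closed connected surfaces separate $M$, which
holds when $H_1(M;\mathbb{Z}/2)=0$. In that case closed 1-forms are
exact as well. Taubes \cite{Ta} proved that every Reeb field on a closed
three-manifold has a closed orbit. With his theorem in place of Hofer's,
the proof of Theorem~\ref{thm_Main} applies unchanged to all such $M$,
recovering part of the general result in \cite{CV,TdL}.

\begin{ex}{\em
On the flat $T^3$, the Euler field $\partial_x+\sqrt2\,\partial_y$ has
the integral $\sin z$ and no closed orbit. The critical set is a pair of
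tori, neither of which separates, and $Z$ is empty. The separate results
of \cite{EG1} on homotopically nontrivial fields on $T^3$ use the
classification of tight contact structures, and are not treated here.
}\end{ex}

\end{document}
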